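# A short proof of the Lorentzian limit theorem for volume-dependent field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wedeen proved that a reflection positive volume-dependent field theory induces a symmetric monoidal functor on smooth, possibly degenerate Lorentzian bordisms, with values in rigged Hilbert spaces. We give a short proof from the axioms. The real form of Moser's lemma and the identity theorem in one variable show that the theory depends only on total volumes. Bordisms whose volumes have positive real part form an ideal among those whose volumes have nonnegative real part, and the theory extends uniquely from this ideal. Functoriality, unitarity on cylinders and the sub-exponential growth bound follow from this one extension. So does convergence of the complex-metric operators to the Lorentzian ones.

## 1. Introduction

Kontsevich and Segal [KS] define a quantum field theory as a holomorphic functor on bordisms with allowable complex metrics. They prove that a reflection positive theory assigns unitary operators to real-analytic, globally hyperbolic Lorentzian bordisms [KS, Theorem 5.2].

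Wedeen [W] studies *volume-dependent field theories* (VFTs), which see the metric only through its density. For these theories his main theorem removes analyticity, global hyperbolicity and nondegeneracy, at the price of allowing unbounded operators. I know of no other proof of that theorem. Theories depending on real volumes were studied earlier; see Runkel and Szegedy [RS] for the two-dimensional classification and further history.

**What is new.** We give a simpler proof of Wedeen's theorem, stated as Theorem 1 below. We use the definitions of [W] and none of its results. The changes are as follows.

| Task | In [W, §§3.1–3.3] | Here |
|---|---|---|
| Dependence on total volume | Differentiate the theory on the infinite-dimensional space of densities, along the complexified Lie algebra of the diffeomorphism group | Real Moser lemma and the identity theorem in one variable |
| Change of boundary germs and the Lorentzian functor | Interlace direct and inverse systems along complex volume curves, prove coherence of an auxiliary theory, then construct and compose the limit operators | One extension from an ideal (Proposition 3) |
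| Hamiltonian | Diagonalize a family of normal operators and solve an equation for each eigenvalue | Take the logarithm of one compact operator |
| Growth bound | Model the rigged spaces by sequence spaces and characterize their block morphisms | One identity, (6), which also gives the constant |

The main saving comes from putting complex bordisms, Lorentzian bordisms and changes of boundary germ into one category. Their compatibilities then become instances of functoriality. The argument also proves the convergence statement in Theorem 1(a), which is not in [W].

Several ingredients are borrowed. The use of Moser's argument [M], and the definition of limit operators by universal properties, are as in [W], which builds on [KS]. Bordisms labelled by volumes appear in [RS] and [W]. Proposition 3 imitates the extension of a nondegenerate representation to a multiplier algebra (see [B] for multiplier algebras).

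## 2. Definitions and statement

### Nuclear pairs

A *nuclear pair* $E$ is a continuous dense inclusion $\check E\subset\hat E$ of a nuclear dual Fréchet space in a nuclear Fréchet space. A morphism $E\to F$ is a continuous linear map $\hat E\to\hat F$ that restricts to a continuous map $\check E\to\check F$. By density, it is determined by this restriction. Completed tensor products make nuclear pairs a symmetric monoidal category $\mathcal{NP}$.

A pair is *Hermitian* if $\hat E$ is identified with the strong antidual of $\check E$ so that the resulting continuous form on $\check E$ is an inner product. Let $\mathcal H$ be the Hilbert completion of $\check E$. The inclusion $\check E\to\mathcal H$ and its adjoint give continuous inclusions
$$\check E\subset\mathcal H\subset\hat E .$$
Hermitian pairs form a full subcategory $\mathcal{NP}^h$. A morphism between them is a possibly unbounded Hilbert space operator with domain $\check E$. It is *unitary* if it extends to a unitary operator.

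### Bordisms

Fix $n\ge1$. A bordism $X:\Sigma_0\to\Sigma_1$ is a compact $n$-manifold, thickened to a germ of an open manifold, with germs of two-sided collars along its incoming and outgoing boundaries. We write $X_j$ for its components, and $X^*$ for $X$ with the two boundaries exchanged.

We use the standard consequences of uniqueness of collars:

- Bordisms up to diffeomorphism form a category, with identities $\Sigma\times I$.
- Reparametrizing a boundary is the same as composing with a mapping cylinder.
- A *cylindrical* bordism $X$, meaning a copy of $\Sigma\times I$ from one end to the other with arbitrary collars, has inverse $X^*$.

A complex density is *allowable* if its real part is positive. An object of $\mathrm{Bord}(\mathrm{Dens}_{\mathbb C})$ is a pair $a=(\Sigma,\sigma)$. Here $\Sigma$ is a closed $(n-1)$-manifold, and $\sigma$ is a germ along $\Sigma\times\{0\}$ of an allowable density on $\Sigma\times\mathbb R$. The morphisms are diffeomorphism classes of bordisms with allowable densities, together with germs of diffeomorphisms that preserve density and co-orientation.

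### Field theories

A VFT is a symmetric monoidal functor $Z:\mathrm{Bord}(\mathrm{Dens}_{\mathbb C})\to\mathcal{NP}$, written $a\mapsto E_a$, that is nuclear, holomorphic and coherent [W, §§2.3, 3.1]. We use the following parts of these axioms.

**(N)** For a bordism $(X,\omega):a\to b$, the operator $Z(X,\omega)$ maps $\hat E_a$ continuously into $\check E_b$.

**(H)** This operator varies holomorphically in finite-dimensional holomorphic families of allowable densities with fixed boundary germs.

**(C)** Given $a=(\Sigma,\sigma)$, choose a representative of $\sigma$. Let $a_s$ be its germ at level $s$, and let $c_{s,t}:a_s\to a_t$ be the *slab* $\Sigma\times[s,t]$. Then the maps $Z(c_{s,0})$ and $Z(c_{0,t})$ identify
$$\check E_a=\varinjlim_{s\uparrow0}\check E_{a_s},\qquad \hat E_a=\varprojlim_{t\downarrow0}\hat E_{a_t}$$
as locally convex spaces. In particular, the images $Z(c_{s,0})\check E_{a_s}$ cover $\check E_a$, and the maps $Z(c_{0,t})$ separate the points of $\hat E_a$.

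One may instead impose these axioms on the composite theory $g\mapsto Z(X,\sqrt{\det g})$ of allowable metrics, as in [W]. They then hold for $Z$. Indeed, for a fixed Riemannian metric $h$, the map $f\,\mathrm{vol}_h\mapsto f^{2/n}h$ lifts allowable densities to allowable metrics, pointwise and holomorphically.

Reflection positivity supplies the following.

**(R)** If $a$ is fixed by the combination of $t\mapsto-t$ and complex conjugation, then $E_a$ is Hermitian, compatibly with disjoint union. For bordisms between such objects, $Z(X^*,\bar\omega)$ is the adjoint of $Z(X,\omega)$.

Choose a positive density of mass one on each connected closed $(n-1)$-manifold. These choices give a density $\nu$ on every closed $\Sigma$. We call $(\Sigma,\nu|dt|)$ the *standard object* and denote it by $\Sigma$. Standard objects are closed under disjoint union. Under (R), each gives a triple $\check E_\Sigma\subset\mathcal H_\Sigma\subset\hat E_\Sigma$.

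### The theorem

Define $\mathrm{Bord}^{in\wedge out}(\mathrm{Met}_{\mathrm{Lor}})$ in the same way as above, using smooth, possibly degenerate Lorentzian metrics and bordisms each of whose components meets both boundaries. The volumes $\int_{X_j}\sqrt{\det g}$ of such a bordism are purely imaginary. The sign convention for the square root plays no role.

**Theorem 1.** *A reflection positive VFT $Z$ induces a symmetric monoidal functor*
$$\mathscr L:\mathrm{Bord}^{in\wedge out}(\mathrm{Met}_{\mathrm{Lor}})\longrightarrow\mathcal{NP}^h$$
*that sends every germ on $\Sigma$ to $E_\Sigma$. It has the following properties, where $(X,g):\Sigma_0\to\Sigma_1$ is any bordism in the source.*

**(a)** *There are canonical isomorphisms $J_a:E_a\to E_\Sigma$ for all $a=(\Sigma,\sigma)$, equal to the identity for standard objects. If $(X,\omega_k):a_k\to b_k$ are allowable and their componentwise volumes tend to those of $(X,g)$, then*
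$$J_{b_k}Z(X,\omega_k)J_{a_k}^{-1}u\longrightarrow\mathscr L(X,g)u\quad\text{in }\check E_{\Sigma_1},\qquad u\in\check E_{\Sigma_0}.$$

**(b)** *Cylindrical bordisms go to unitary morphisms. For each connected $S$ there is a self-adjoint operator $H_S$ on $\mathcal H_S$, bounded below and with discrete spectrum of finite multiplicity, such that $S\times I$ with volume $i\zeta$ goes to $e^{-i\zeta H_S}$.*

**(c)** *For $\lambda\in\mathbb R^{\pi_0X}$ and $r=0,1$, put*
$$\mathcal H_r^\lambda=\bigotimes_{S\in\pi_0\Sigma_r}\ker(H_S-\lambda_{j(S)})\subset\mathcal H_{\Sigma_r},$$
*where $X_{j(S)}$ is the component of $X$ containing $S$. Let $\pi_\lambda$ be the orthogonal projection onto $\mathcal H_0^\lambda$. There are linear maps $L_\lambda:\mathcal H_0^\lambda\to\mathcal H_1^\lambda$ such that*
$$\mathscr L(X,g)u=\sum_\lambda L_\lambda\pi_\lambda u\quad\text{in }\mathcal H_{\Sigma_1},\qquad u\in\check E_{\Sigma_0}.$$
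*For every $t>0$ there is a constant $C_t$ such that, for all $\lambda$,*
$$\|L_\lambda\|\le C_t\,e^{t\sum_j\lambda_j}.$$

For connected $X$, part (c) is the decomposition and sub-exponential bound of [W, §3.3]. For disconnected $X$, one eigenvalue per component is needed, as two disjoint cylinders show.

The condition "nonempty incoming and outgoing boundary" in [W] must likewise be read for each component. The construction there adds a collar of positive volume at one end of $X$, and the resulting volumes are allowable only if every component meets that end. Without this reading the limit need not exist. For example, in two-dimensional $SU(2)$ Yang–Mills theory, a torus of area $t$ has partition function $\sum_\chi e^{-tc_2(\chi)}$, where $c_2(\chi)$ is the Casimir eigenvalue of the irreducible character $\chi$. The operator of a cylinder together with a disjoint torus therefore diverges as $t\downarrow0$.

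## 3. Only the volumes matter

Sections 3 and 4 do not use reflection positivity.

**Moser's lemma** [M]. *Let $U$ be the interior of a compact manifold. Let $\alpha_0,\alpha_1$ be positive densities on $U$ whose difference has compact support and integral zero on each component. Then $\varphi^*\alpha_1=\alpha_0$ for some compactly supported diffeomorphism $\varphi$ of $U$.*

We recall the proof. By de Rham theory with compact supports [BT, §7], we have $\alpha_0-\alpha_1=d\eta$ for a compactly supported $(n-1)$-form $\eta$ twisted by the orientation bundle. Put $\alpha_s=(1-s)\alpha_0+s\alpha_1$, and define a vector field by $\iota_{\xi_s}\alpha_s=\eta$. Its flow $\varphi_s$ satisfies
$$\tfrac{d}{ds}\varphi_s^*\alpha_s=\varphi_s^*(d\eta+\alpha_1-\alpha_0)=0 .$$
Take $\varphi=\varphi_1$.

**Lemma 2.** *Fix a bordism $X$ and allowable germs on its boundaries. Every $z\in\mathbb C^{\pi_0X}$ with all $\operatorname{Re}z_j>0$ is the vector of volumes of an allowable density $\omega$ with these germs. The operator $Z(X,z):=Z(X,\omega)$ is independent of the choice of $\omega$ and is holomorphic in $z$.*

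*Proof.* We first prove independence. Let $\omega,\omega'$ have the given germs and the same volumes, and put $\delta=\omega'-\omega$. Remove a thin closed collar from $X$ to obtain an open set $U\supset\operatorname{supp}\delta$ with each $U\cap X_j$ connected. Choose a smooth real function $\chi$, compactly supported in the interior of $X$, that equals $1$ on $U$. For $w\in\mathbb C$ set
$$\omega_w=\omega+(w-i)\,\chi\operatorname{Im}\omega,\qquad \omega'_w=\omega'+(w-i)\,\chi\operatorname{Im}\omega' .$$
Both families have the given boundary germs. We have
$$\operatorname{Re}\omega_w=\operatorname{Re}\omega+(\operatorname{Re}w)\,\chi\operatorname{Im}\omega,$$
and similarly for $\omega'_w$. By compactness, both families are allowable on a strip $|\operatorname{Re}w|<\varepsilon$.

For real $w$ in this strip, both densities are real and positive on $U$. Their difference is $\operatorname{Re}\delta+w\operatorname{Im}\delta$, which has compact support in $U$ and integral zero on each component. By Moser's lemma they are related by a diffeomorphism supported in $U$. Hence
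$$Z(X,\omega_w)=Z(X,\omega'_w)$$
for these real $w$. By (H) and the identity theorem, applied to matrix elements, the equality holds on the whole strip. At $w=i$ it reads $Z(X,\omega)=Z(X,\omega')$.

For existence, use a partition of unity to choose an allowable density $\rho$ with the given germs. Multiply it by a positive function that equals $1$ near $\partial X$ and is small outside a thin collar, so as to arrange $\operatorname{Re}\int_{X_j}\rho<\operatorname{Re}z_j$. Choose nonnegative densities $\beta_j$ of mass one, supported in the interior of $X_j$. Then
$$\rho+\sum_j\Big(z_j-\int_{X_j}\rho\Big)\beta_j$$
is allowable and has volumes $z$. This expression is affine in $z$ and remains allowable for nearby $z$, so (H) gives holomorphy. ∎

## 4. Extension from an ideal

Define a symmetric monoidal category $\mathcal V$ with the same objects as $\mathrm{Bord}(\mathrm{Dens}_{\mathbb C})$. A morphism $(\Sigma_0,\sigma_0)\to(\Sigma_1,\sigma_1)$ is a diffeomorphism class of pairs $(X,z)$, where

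- $X:\Sigma_0\to\Sigma_1$ is a bordism each of whose components meets both boundaries;
- $z\in\mathbb C^{\pi_0X}$ satisfies $\operatorname{Re}z_j\ge0$ for all $j$.

The germs $\sigma_0,\sigma_1$ impose no condition on morphisms. Composition glues bordisms and adds the labels of components that are joined. The identities are $(\Sigma\times I,0)$. An allowable bordism of the permitted shape gives a morphism of $\mathcal V$ by taking volumes. A germ of a diffeomorphism gives its mapping cylinder with label $0$.

Call $(X,z)$ *positive* if all $\operatorname{Re}z_j>0$. Every component of a composite contains a component of each factor. So **the positive morphisms form an ideal**: a composite is positive whenever one of its factors is. By Lemma 2, $Z(p)$ is defined for positive $p$. It respects composition and disjoint union, because representing densities glue.

**Proposition 3.** *There is a unique functor $L:\mathcal V\to\mathcal{NP}$ with $L(a)=E_a$ and $L(p)=Z(p)$ for all positive $p$. It is symmetric monoidal. For morphisms $(X,z):a\to b$ and fixed $u\in\check E_a$, the vector $L(X,z)u\in\check E_b$ is continuous in $z$.*

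*Proof.* **Definition.** Let $m:a\to b$ be any morphism. Let $c$ range over the slabs $c_{s,0}$ ending at $a$, and $d$ over the slabs $c_{0,t}$ starting at $b$. The composites $mc$ and $dm$ are positive, and the maps $Z(mc)$ and $Z(dm)$ are compatible with the transition maps in (C). Hence there are unique continuous maps $\check L(m):\check E_a\to\check E_b$ and $\hat L(m):\hat E_a\to\hat E_b$ with
$$\check L(m)Z(c)=Z(mc),\qquad Z(d)\hat L(m)=Z(dm).$$
On $\check E_{a_s}$ we have
$$Z(d)\hat L(m)Z(c)=Z(dmc)=Z(d)\check L(m)Z(c).$$
The maps $Z(d)$ separate points and the images of the $Z(c)$ cover $\check E_a$. So $\hat L(m)$ restricts to $\check L(m)$. We obtain a morphism of pairs $L(m)$, characterized by
$$L(m)Z(c)=Z(mc)\quad\text{for all }c.\tag{1}$$
Any functor extending $Z$ must satisfy (1), which proves uniqueness. Equation (1) also gives $L(\mathrm{id})=\mathrm{id}$, and $L(p)=Z(p)$ for positive $p$.

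**Composition.** Every positive $p$ ending at $a$ factors as $cp'$ with $p'$ positive: subtract the volumes of a sufficiently thin slab $c$ from the labels of $p$. Thus (1) gives $L(m)Z(p)=Z(mp)$ for every such $p$. Applying this to $m'$ and the positive morphism $mc$, we get
$$L(m')L(m)Z(c)=L(m')Z(mc)=Z(m'mc).$$
By (1), $L(m')L(m)=L(m'm)$.

**Tensor products.** Identify $E_{a\sqcup a'}$ with $E_a\otimes E_{a'}$ using $Z$. The slabs ending at $a\sqcup a'$ have the form $c\sqcup c'$, and
$$\big(L(m)\otimes L(m')\big)Z(c\sqcup c')=Z(mc)\otimes Z(m'c')=Z\big((m\sqcup m')(c\sqcup c')\big).$$
Hence $L(m\sqcup m')=L(m)\otimes L(m')$. If $f$ is an associativity, unit or symmetry isomorphism, then $Z(f)Z(c)=Z(fc)$, so $L(f)=Z(f)$ by (1). Therefore $L$ is symmetric monoidal.

**Continuity.** Write $u=Z(c)u'$. By (1),
$$L(X,z)u=Z(X,z+\gamma)u',$$
where $\gamma_j$ is the volume of the part of $c$ attached to $X_j$. Since $\operatorname{Re}\gamma_j>0$, Lemma 2 shows that the right side is holomorphic on a neighbourhood of $\{z:\operatorname{Re}z_j\ge0\text{ for all }j\}$. ∎

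## 5. Proof of Theorem 1

Send each Lorentzian germ on $\Sigma$ to the standard object $\Sigma$. Send a Lorentzian bordism $(X,g)$ to $(X,z)$, where $z_j=\int_{X_j}\sqrt{\det g}$. Send a germ of an isometry to its mapping cylinder with label $0$. Volumes add under gluing, so this is a symmetric monoidal functor to $\mathcal V$. Define $\mathscr L$ to be its composite with $L$:
$$\mathscr L(X,g)=L(X,z).\tag{2}$$
It is symmetric monoidal by Proposition 3, and it takes values in $\mathcal{NP}^h$ by (R).

These are the operators constructed in [W, §3.2]. They are characterized there by the identity $L(m)Z(p)=Z(mp)$ for positive product cylinders $p$, which our $L$ satisfies.

### Part (a)

For $a=(\Sigma,\sigma)$, the morphism $(\Sigma\times I,0):a\to\Sigma$ is invertible in $\mathcal V$. Let $J_a$ be its image under $L$. If $\omega_k$ has volumes $z^{(k)}$, functoriality gives
$$J_{b_k}Z(X,\omega_k)J_{a_k}^{-1}=L(X,z^{(k)}):E_{\Sigma_0}\to E_{\Sigma_1}.$$
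The continuity statement of Proposition 3 now proves (a).

### Part (b)

From now on all objects are standard. For $m=(X,z)$, put $m^*=(X^*,\bar z)$. Then
$$\langle L(m)u,v\rangle=\langle u,L(m^*)v\rangle,\qquad u\in\check E_{\Sigma_0},\ v\in\check E_{\Sigma_1}.\tag{3}$$
For positive $m$ this is (R), and the general case follows by continuity in $z$.

If $X$ is cylindrical and $z$ is purely imaginary, then $m^*=m^{-1}$. By (3), $L(m)$ is then a bijective isometry $\check E_{\Sigma_0}\to\check E_{\Sigma_1}$. It therefore extends to a unitary operator.

For positive $p$, axiom (N) shows that $Z(p)$ gives a bounded operator
$$\mathcal H_{\Sigma_0}\to\hat E_{\Sigma_0}\to\check E_{\Sigma_1}\to\mathcal H_{\Sigma_1}.$$
This operator is compact, because a continuous map from a nuclear space to a Banach space is nuclear [T, Theorem 50.1].

For connected $S$, consider the semigroup $T_S(z)=L(S\times I,z)$, and let $A$ be the compact operator $T_S(1)$ on $\mathcal H_S$. For real $t>0$, equation (3) gives
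$$T_S(t)=T_S(t/2)^\dagger\, T_S(t/2)\ge0 .$$
By uniqueness of positive roots, $T_S(q)=A^q$ for rational $q>0$. The identity theorem then gives $T_S(z)=A^z$ for $\operatorname{Re}z>0$, where $A^z$ is zero on $\ker A$.

By continuity, every $u\in\check E_S$ equals $\lim_{t\downarrow0}A^tu$, so it is orthogonal to $\ker A$. As $\check E_S$ is dense, $\ker A=0$. By the spectral theorem for compact operators, $H_S=-\log A$ is self-adjoint and bounded below, with discrete spectrum of finite multiplicity. We have
$$T_S(z)=e^{-zH_S}\tag{4}$$
for $\operatorname{Re}z>0$, and by continuity on $\check E_S$ also for $\operatorname{Re}z=0$. This proves (b).

### Part (c)

If $S$ is a component of $\Sigma$, let $T_S(t)$ act on the corresponding tensor factor of $E_\Sigma$. Let $S$ be an incoming and $S'$ an outgoing boundary component of the same $X_j$. Attaching a cylinder of volume $t$ to either one adds $t$ to $z_j$. Writing $\mathbf e_j$ for the $j$th coordinate vector, we obtain
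$$L(X,z)\,T_S(t)=L(X,z+t\mathbf e_j)=T_{S'}(t)\,L(X,z).\tag{5}$$

The space $\mathcal H_{\Sigma_0}$ is the Hilbert sum of the finite-dimensional joint eigenspaces $\bigotimes_S\ker(H_S-\mu_S)$. These lie in $\check E_{\Sigma_0}$, because each eigenvector of $H_S$ is in the range of $T_S(1)$.

Let $u$ belong to one such eigenspace, and put $v=L(X,z)u$. By (4) and (5),
$$T_{S'}(1)v=e^{-\mu_S}v$$
for all $S,S'$ as above. Recall that every component of $X$ meets both boundaries. If $v\ne0$, it follows that $\mu_S=\lambda_{j(S)}$ for some $\lambda\in\mathbb R^{\pi_0X}$, and that $v\in\mathcal H_1^\lambda$. Thus $L(X,z)$ restricts to maps $L_\lambda:\mathcal H_0^\lambda\to\mathcal H_1^\lambda$ and kills every other joint eigenspace.

Next, apply the first equality in (5) once for each $j$. With $\mathbf 1=(1,\dots,1)$, this gives
$$L_\lambda=e^{t\sum_j\lambda_j}\,Z(X,z+t\mathbf 1)\big|_{\mathcal H_0^\lambda}\qquad(t>0).\tag{6}$$
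The growth bound follows, with $C_t=\|Z(X,z+t\mathbf 1)\|$.

Finally, write an arbitrary $u\in\check E_{\Sigma_0}$ as $Z(c)u'$. Since the object is standard, $u'\in\check E_{\Sigma_0}$ and $Z(c)=\bigotimes_Se^{-\varepsilon H_S}$ for some $\varepsilon>0$. This operator commutes with the projections $P_\mu$ onto the joint eigenspaces. By (1), $L(X,z)Z(c)$ is bounded on $\mathcal H_{\Sigma_0}$. Applying it to $u'=\sum_\mu P_\mu u'$ yields
$$L(X,z)u=\sum_\mu L(X,z)P_\mu u=\sum_\lambda L_\lambda\pi_\lambda u .$$
This proves (c) and completes the proof of Theorem 1. ∎
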